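\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\H{\mathcal H}
\def\Q{\mathcal Q}
\def\DD{\mathscr D}
\def\EE{\mathscr E}
\def\x{\mathbf x}
\def\e{\mathrm e}
\def\d{\mathrm d}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Spectral and scattering theory for topological crystals\\
with infinitely many edges removed or added at random}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

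\begin{abstract}
We study topological crystals of dimension $d\geq2$ in which infinitely many edges are removed, and infinitely many edges of full weight and arbitrary length are added, independently at random. These perturbations are not compact. Suppose that the crystal has no one-dimensional band and that the expected number of modified edges at the vertex $x$ is $O(|x|^{-\alpha})$ with $\alpha>1$. We prove that almost surely the wave operators exist and are asymptotically complete, and that the singular continuous spectrum is empty. The exponent $1$ is optimal. Vacancies and sparse random potentials are covered as well.
\end{abstract}

\section{Introduction}

Let $H_0$ be a periodic Schr\"odinger operator on a topological crystal. Its scattering theory is well understood for perturbations which become small at infinity. Parra and Richard \cite{PR} treated decaying changes of the measures and of the potential. Richard and Tsuzu \cite{RT} then allowed infinitely many new edges, provided that their weights decay. They can remove only finitely many edges, and they point out why: an edge cannot be removed by a small amount, so that infinitely many removals leave the range of perturbation theory.

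The defects of a real crystal are of this second kind. A broken bond is equally strong wherever it lies, and only the concentration of such defects can decay. The perturbation is then not compact. It can create essential spectrum in the gaps and embedded eigenvalues in the bands. We show that, for independent defects, a complete scattering theory nevertheless holds as soon as their \emph{concentration} is short-range.

Here are three examples on $\Z^d$, with $d\geq 2$ and with all initial weights equal to $1$. We write $\<x\>=(1+|x|^2)^{1/2}$ and fix $\alpha>1$. The number of defects can be infinite whenever $\alpha\leq d$.

\begin{Example}[Removed edges]\label{ex_remove}
Each edge $\{x,y\}$ of $\Z^d$ is removed independently, with probability at most $C\<x\>^{-\alpha}$. Almost surely, the Laplacian of the remaining graph has no singular continuous spectrum, the wave operators exist, and their ranges are equal to the orthogonal complement of the eigenvectors.
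\end{Example}

\begin{Example}[Any two vertices may be connected]\label{ex_add}
In addition, any two vertices $x,y$ are joined independently by a new edge of weight $1$, with probability at most $C(\<x\>+\<y\>)^{-d-\alpha}$. The same conclusions hold.
\end{Example}

\begin{Example}[Sparse potentials]\label{ex_pot}
Each $x\in\Z^d$ belongs to a set $S$ independently, with probability at most $C\<x\>^{-\alpha}$. Almost surely the following holds for every bounded real potential $R$ supported in $S$. The operator $-\Delta+R$ has no singular continuous spectrum in $(0,4d)$, and the wave operators exist and map onto its continuous subspace for this interval.
\end{Example}

Theorem \ref{thm_main} gives such results for general defects of finite rank on topological crystals. Flat bands and band crossings are allowed, and no regularity of the distribution of the defects is needed. Theorem \ref{thm_sharp} shows that the wave operators can fail to exist for every $\alpha\in(0,1]$. We do not determine the spectral type in that regime.

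Let us compare this with earlier work. For finitely many structural changes we refer to \cite{AIM,RT}. For sparse potentials on $\Z^d$ or $\R^d$, wave operators were constructed in \cite{Kr,KO,HK,MV,MSV}, and completeness was obtained under sparseness conditions in \cite{JP,Sh1,Sh2}. The classical arguments add up absolute values. For independent defects, Cook's method requires $\alpha>2$, while the summability over the defects of a Green function of size $|x|^{-(d-1)/2}$ requires $\alpha>(d+1)/2$. To our knowledge, the full range $\alpha>1$ was open even for the existence of the wave operators on $\Z^2$. The closest result in spirit is Bourgain's theorem \cite{Bo} on centered random potentials of size $|x|^{-1/2-\varepsilon}$, see also \cite{CS}. From it we take the idea of exploiting random cancellations in operator norm. In those works the perturbation tends to $0$ at infinity.

Our proof has three parts. First, the Green function of $H_0$ has some power decay, even at band crossings. Secondly, the defects form clusters of bounded cardinality, and the interaction between different clusters is a compact operator. The Fredholm alternative then applies, except at eigenvalues of finite clusters, which play the role of thresholds. These two steps do not exclude singular continuous spectrum. The usual bootstrap of Agmon \cite{Ag} gains decay from the perturbation, and there is none here. The third part replaces it. We show that a source which is supported on the defects and does not radiate is a sum of non-radiating sources of bounded diameter and of a rapidly decaying remainder.

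Several tools come from elsewhere. The stratification of the Bloch variety and the complex deformation of the torus go back to \cite{Ge,GN}. Our estimate for random submatrices follows the scheme of \cite{Tr1}, with the decoupling argument of \cite{BT}. The role of limit configurations for sparse perturbations is known from \cite{Kl,HK}.

Section \ref{sec_main} contains the framework and the statements. Section \ref{sec_free} is devoted to the periodic operator. The theorems and the examples are proved in Section \ref{sec_proof}.

We close with an example showing that some assumption on the crystal is needed. Under our assumption, the closure of the point spectrum is countable when there are finitely many types of defects.

\begin{Example}[A one-dimensional band]\label{ex_1d}
Take the vertices $(\mu,0)$ and $(\mu,\pm)$ for $\mu\in\Z^2$. Join $(\mu,\pm)$ to $(\mu+e_1,\pm)$ and to $(\mu,0)$, and join $(\mu,0)$ to $(\mu+e_2,0)$. Independently for each $\mu$, with probability $\<\mu\>^{-\alpha}$, remove both edges from $(\mu,\pm)$ to $(\mu+e_1,\pm)$. If $1<\alpha\leq3/2$, the eigenvalues of the Laplacian are almost surely dense in $[1,5]$.
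\end{Example}

\section{Framework and main result}\label{sec_main}

\subsection{Topological crystals}

Let $X=\big(V(X),E(X)\big)$ be a topological crystal of dimension $d\geq2$, that is, a graph on which $\Z^d$ acts freely with a finite quotient \cite{Su}. By choosing one vertex in each of the $n$ orbits, we write each vertex as $x=(\lfloor x\rfloor,\imath(x))\in\Z^d\times\{1,\dots,n\}$. We set $|x|:=|\lfloor x\rfloor|$ and $x-y:=\lfloor x\rfloor-\lfloor y\rfloor$. For a finite set $Y\subset V(X)$ we put $r(Y):=2+\diam Y$.

Let $m_0$ be a positive periodic measure on vertices and edges, and let $R_0$ be a real periodic function. The unperturbed operator in $\H:=\ell^2(X,m_0)$ is $H_0=-\Delta(X,m_0)+R_0$, namely
\[
[H_0f](x)=\sum_{\e:\,o(\e)=x}\frac{m_0(\e)}{m_0(x)}\big(f(x)-f(t(\e))\big)+R_0(x)f(x),
\]
where $o(\e)$ and $t(\e)$ are the endpoints of the oriented edge $\e$. From now on we identify $\H$ with $\ell^2(\Z^d;\C^n)$ through the orthonormal basis $\delta_x:=m_0(x)^{-1/2}1_{\{x\}}$. Scalar products are linear in the second argument.

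The Fourier transform $\hat f(\xi)=\sum_\mu e^{-2\pi i\xi\cdot\mu}f(\mu)$ turns $H_0$ into the multiplication by a Hermitian $n\times n$ matrix $h_0(\xi)$ on $\T^d=\R^d/\Z^d$. Its entries are Laurent polynomials in the variables $\zeta_j=e^{2\pi i\xi_j}$. We set $D(\zeta,\lambda):=\det(\lambda-h_0(\xi))$.

\begin{Definition}\label{def_1d}
The operator $H_0$ has \emph{no one-dimensional band} if there are only finitely many $\lambda\in\R$ for which $D(\cdot,\lambda)$ is divisible by a binomial $\zeta^\mu-c$ with $\mu\in\Z^d\setminus\{0\}$ and $c\in\C\setminus\{0\}$.
\end{Definition}

This condition is mild. If $D(\cdot,\lambda)\neq0$, only finitely many $\mu$ can occur. By B\'ezout's theorem, the condition can therefore fail only if $D$ has a factor of the form $g(\zeta^\mu,\lambda)$ which really depends on $\zeta$. Such a factor describes waves confined to parallel lines. There is none if $D=g_0(\lambda)\big(F(\zeta)-g_1(\lambda)\big)$ and the exponents of $F$ do not lie on a line through $0$. This covers the Laplacians on $\Z^d$ and on the triangular, hexagonal, kagome, Lieb and diamond lattices.

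\subsection{Random perturbations of topological crystals}

Fix $k\in\N$ and a compact set $\Q$ of Hermitian $k\times k$ matrices. For $\x=(x_1,\dots,x_k)\in V(X)^k$ and $q\in\Q$, we call
\[
Q(\x,q):=\sum_{i,j=1}^kq_{ij}\,|\delta_{x_i}\>\<\delta_{x_j}|
\]
a \emph{defect}. The vertices $x_i$ may be arbitrarily far from each other. An edge of weight $m$ between $x$ and $y$ contributes to $-\Delta$ the operator
\begin{equation}\label{eq_edge}
m\,|\phi\>\<\phi|,\qquad \phi=m_0(x)^{-1/2}\delta_x-m_0(y)^{-1/2}\delta_y .
\end{equation}
Hence removed edges, and added edges with finitely many possible weights, are defects with $k=2$ and with $\Q$ finite.

Let $(\x_a)_{a\in\DD}$ be a countable family of $k$-tuples. Let $\omega\subset\DD$ be a random set containing each $a$ independently with probability $p_a$. We assume that
\begin{equation}\label{eq_density}
\sum_{a:\,x\in\x_a}p_a\leq C\<x\>^{-\alpha}\qquad\hbox{for all }x\in V(X).
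\end{equation}
For any choice of matrices $q_a\in\Q$ we then set
\[
H:=H_0+Q,\qquad Q:=\sum_{a\in\omega}Q(\x_a,q_a).
\]
The matrices are allowed to depend on $\omega$. Vacancies are therefore included: take for $\x_a$ a vertex together with its neighbors, and attribute an edge between two vacant vertices to only one of them.

The new thresholds are defined on infinitely many disjoint copies of the crystal. We denote by $\EE$ the set of all eigenvalues of all the operators
\begin{equation}\label{eq_limit}
H_0\otimes1+\sum_{l=1}^{N}Q(\mathbf y_l,q_l)\quad\hbox{in }\H\otimes\ell^2(\N),
\end{equation}
with $0\leq N\leq d/\alpha$, $\mathbf y_l\in(V(X)\times\N)^k$ and $q_l\in\Q$. If $\Q$ is finite, then $\EE$ is countable. We write $E^H$ for the spectral measure of $H$ and $\sigma_p(H)$ for the set of its eigenvalues.

\begin{Theorem}\label{thm_main}
Assume that $H_0$ has no one-dimensional band and that \eqref{eq_density} holds with $\alpha>1$. There exists a countable set $\tau\subset\R$, depending only on $H_0$, such that the following holds almost surely, for all choices of the matrices $q_a\in\Q$. The operator $H$ is bounded, and there exists a closed set $\Sigma\subset\tau\cup\EE\cup\sigma_p(H)$ such that:
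\begin{enumerate}
\item $H_0$ and $H$ are purely absolutely continuous in $\R\setminus\Sigma$,
\item the limits $W_\pm:=s\hbox{-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}E^{H_0}(\R\setminus\Sigma)$ exist, and their ranges are equal to $E^H(\R\setminus\Sigma)\H$,
\item the eigenvalues of $H$, counted with multiplicity, can accumulate only at points of $\tau\cup\EE$.
\end{enumerate}
In particular, if $\Q$ is finite, then $\sigma_{sc}(H)=\emptyset$, the closure of $\sigma_p(H)$ is countable, and the wave operators exist on $\H_{ac}(H_0)$ and satisfy
\[
\Ran(W_-)=\Ran(W_+)=\H_{pp}(H)^\perp .
\]
\end{Theorem}

The condition $\alpha>1$ cannot be relaxed. By \eqref{eq_edge}, the next statement applies in particular to the random removal of the translates of one edge.

\begin{Theorem}\label{thm_sharp}
Let $H_0$ be as above. Let $\phi\in\H$ be finitely supported, with translates $\phi_\mu$, and let $q\in\R\setminus\{0\}$ and $\alpha,p\in(0,1]$. Let $\omega\subset\Z^d$ contain each $\mu$ independently, with probability $p_j:=p\,2^{-j\alpha}$ if $2^j\leq\<\mu\><2^{j+1}$. Set $H:=H_0+q\sum_{\mu\in\omega}|\phi_\mu\>\<\phi_\mu|$. If $U\subset\R$ is an open interval with $E^{H_0}_{ac}(U)\phi\neq0$, then almost surely neither of the limits $s\hbox{-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}E_{ac}^{H_0}(U)$ exists.
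\end{Theorem}

\section{Analyticity and Fermi surfaces}\label{sec_free}

This section is deterministic. We assume that $H_0$ has no one-dimensional band, and we write $G_0(z):=(H_0-z)^{-1}$ and $G_0(x,y;z):=\<\delta_x,G_0(z)\delta_y\>$. The symbol $\nabla$ always refers to the variable $\xi$.

Let $P$ be the product of the distinct irreducible factors of $D$, normalized to be monic in $\lambda$, and set $P_\lambda:=P(\cdot,\lambda)$. For $\xi$ outside a closed null set, the roots of $P$ in $\lambda$ are simple, and they are the distinct eigenvalues of $h_0(\xi)$. In particular $P$ is real on $\T^d\times\R$. Let $\pm N_i$ be the extreme exponents of $\zeta_i$ in $P$.

The Bloch variety $\{P=0\}\subset\T^d\times\R$ is a real algebraic set. We partition it into finitely many smooth semi-algebraic manifolds, called strata, on which $\dim\ker(h_0(\xi)-\lambda)$ is constant. Let $\tau_0$ consist of
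\begin{enumerate}
\item[(i)] the critical values of the function $\lambda$ on the strata,
\item[(ii)] the $\lambda$ for which the coefficient of some $\zeta_i^{\pm N_i}$ in $P_\lambda$ vanishes identically,
\item[(iii)] the $\lambda$ for which $P_\lambda$ has a multiple factor or a binomial factor.
\end{enumerate}
This set is finite. For (i) this is the semi-algebraic Sard theorem, and for (ii) it is clear. A multiple factor makes the discriminant of some $\zeta_i^{N_i}P$ with respect to $\zeta_i$ vanish identically at $\lambda$, and these discriminants are nonzero polynomials. Binomial factors are handled by Definition \ref{def_1d}.

\subsection{Analyticity of the resolvent}

\begin{Lemma}\label{lem_def}
Each $\lambda_0\in\R\setminus\tau_0$ lies in the interior of a compact interval $I'\subset\R\setminus\tau_0$ with the following properties. There exist a smooth map $w:\T^d\to\R^d$ and $c,C,\theta_0>0$ such that
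\begin{gather}
w(\xi)\cdot\nabla h_0(\xi)+C(h_0(\xi)-\lambda)^2\geq c,\label{eq_mourre}\\
\big\|\big(h_0(\xi-i\theta w(\xi))-z\big)^{-1}\big\|\leq C/\theta\label{eq_deformed}
\end{gather}
for all $\xi\in\T^d$, $\lambda\in I'$, $z\in I'+i[0,1]$ and $\theta\in(0,\theta_0]$. The functions $G_0(x,y;\cdot)$ extend analytically across $I'$ from above. For the same $z$ and all finite $Y\subset V(X)$ one has
\begin{equation}\label{eq_crude}
|\partial_zG_0(x,y;z)|\leq C\<x-y\>^2,\qquad\|1_YG_0(z)1_Y\|\leq C\,r(Y).
\end{equation}
\end{Lemma}

\begin{proof}
If $\lambda_0\in\sigma(h_0(\xi))$, the stratum of $(\xi,\lambda_0)$ contains a smooth curve $(\xi(t),\lambda_0+t)$ through this point. The projection $\Pi(t)$ on $\ker(h_0(\xi(t))-\lambda_0-t)$ is smooth, since its rank is constant. Differentiating $(h_0(\xi(t))-\lambda_0-t)\Pi(t)=0$ gives $\Pi\,(\xi'(0)\cdot\nabla h_0)\,\Pi=\Pi$ at $t=0$. Hence \eqref{eq_mourre} holds near $(\xi,\lambda_0)$ with $w=\xi'(0)$ and $C$ large. If $\lambda_0\notin\sigma(h_0(\xi))$, it holds locally with $w=0$. A partition of unity gives \eqref{eq_mourre}.

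Let $e\in\C^n$ be a unit vector, let $\lambda$ be the real part of $z$, and set $g:=(h_0-i\theta\, w\cdot\nabla h_0-z)e$. Then
\[
\theta\<e,(w\cdot\nabla h_0)e\>\leq-\im\<e,g\>\leq|g|,\qquad|(h_0-\lambda)e|\leq|g|+C\theta .
\]
If $|g|\leq\theta$, then \eqref{eq_mourre} yields $c\theta\leq|g|+C\theta^3$. Thus $|g|\geq c'\theta$ in all cases, for small $\theta$. The Taylor remainder of $h_0(\xi-i\theta w)$ is $O(\theta^2)$, and \eqref{eq_deformed} follows.

Set $\xi_\theta:=\xi-i\theta w(\xi)$. For $\im z>0$, Stokes' theorem gives
\[
G_0(x,y;z)=\int_{\T^d}e^{2\pi i(x-y)\cdot\xi_\theta}\big(h_0(\xi_\theta)-z\big)^{-1}_{\imath(x)\imath(y)}\det\frac{\partial\xi_\theta}{\partial\xi}\,\d\xi .
\]
This provides the extension, and the choice $\theta=\theta_0/\<x-y\>$ gives the first bound in \eqref{eq_crude}. For the second one, translate $Y$ into the ball $\{|y|\leq r(Y)\}$ and take $\theta=\theta_0/r(Y)$. The maps $f\mapsto\sum_\mu e^{-2\pi i\mu\cdot\xi}e^{\pm2\pi\theta\mu\cdot w(\xi)}f(\mu)$ are uniformly bounded from $\ell^2(Y)$ to $L^2(\T^d;\C^n)$, as one sees by expanding the second exponential in a power series. It remains to apply \eqref{eq_deformed}.
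\end{proof}

For the rest of this section we fix $I'$ and a compact interval $I$ in its interior. By Lemma \ref{lem_def}, $H_0$ is purely absolutely continuous in $\R\setminus\tau_0$. Its spectral density $\rho_\lambda:=\pi^{-1}\im G_0(\lambda+i0)$ is a positive semi-definite kernel whose entries are real analytic in $\lambda\in\R\setminus\tau_0$.

\subsection{Fermi surfaces}

Near a point of the Bloch variety where $\partial_\lambda P\neq0$, the variety is the graph of an analytic eigenvalue $b(\xi)$. The corresponding eigenprojection $\Pi$ is a matrix of polynomials in $\zeta^{\pm1}$ and $\lambda$, divided by $\partial_\lambda P$. One has $\nabla P=-\partial_\lambda P\,\nabla b$ and $\Pi\,\nabla h_0\,\Pi=\nabla b\;\Pi$. Hence $|\nabla b|\leq C$, and $|\nabla b|\geq c$ if $b\in I'$, by \eqref{eq_mourre}. Such points are dense in the Bloch variety, so that $|\nabla P|$ and $|\partial_\lambda P|$ are comparable on $\{P_\lambda=0\}$, uniformly in $\lambda\in I'$. We define the smooth hypersurface
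\[
F_\lambda:=\{\xi\in\T^d\mid P_\lambda(\xi)=0,\ \nabla P_\lambda(\xi)\neq0\},
\]
and denote by $\sigma_\lambda$ its surface measure divided by $|\nabla b|$. For a unit vector $\nu$, we write $|\nabla P_\lambda\wedge\nu|$ for the length of the component of $\nabla P_\lambda$ orthogonal to $\nu$.

\begin{Lemma}\label{lem_flat}
There exist $C,\kappa_0>0$ such that for all $\lambda\in I'$, all unit vectors $\nu$ and all $s>0$,
\[
\sigma_\lambda\{\xi\in F_\lambda\mid|\nabla P_\lambda(\xi)\wedge\nu|\leq s\}\leq Cs^{\kappa_0}.
\]
\end{Lemma}

\begin{proof}
By compactness we may work near a fixed pair $(\lambda_1,\nu_1)$. Let $g$ be an irreducible factor of $P_{\lambda_1}$. The vectors $u\in\nu_1^\perp$ for which $g$ divides $u\cdot\nabla P_{\lambda_1}$ form a linear space. Since $g$ is a simple factor, it divides $u\cdot\nabla g$ for such $u$. A comparison of Newton polytopes shows that the quotient is constant, so that $u\cdot\mu$ takes the same value for all exponents $\mu$ of $g$. If this held for all $u\in\nu_1^\perp$, these exponents would lie on a line, and $g$ would be a binomial up to a unit. This is excluded. Hence there exists $u_1\in\nu_1^\perp$ such that $P_{\lambda_1}$ and $u_1\cdot\nabla P_{\lambda_1}$ are coprime.

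Let $u$ be the projection of $u_1$ on $\nu^\perp$. For each $i$ with $N_i\geq1$, let $\mathcal R_i$ be the Sylvester resultant of $\zeta_i^{N_i}P_\lambda$ and $\zeta_i^{N_i}u\cdot\nabla P_\lambda$, seen as polynomials of formal degree $2N_i$ in $\zeta_i$. It is a trigonometric polynomial of bounded degree in the other $d-1$ variables. Its coefficients are continuous in $(\lambda,\nu)$, and they do not all vanish at $(\lambda_1,\nu_1)$, by coprimality and (ii). The standard sublevel estimate for polynomials then bounds the measure of $\{|\mathcal R_i|\leq s\}$ by $Cs^{\kappa_0}$, uniformly near $(\lambda_1,\nu_1)$.

The resultant is a combination of $P_\lambda$ and $u\cdot\nabla P_\lambda$ with bounded coefficients. Thus the set $B$ in the statement projects along the $i$-th axis into $\{|\mathcal R_i|\leq Cs\}$. Let $\mathbf n$ be the unit normal of $F_\lambda$. A circle parallel to this axis contains at most $2N_i$ points of $F_\lambda$ with $\mathbf n_i\neq0$. By the area formula, the integral of $|\mathbf n_i|$ over $B$ is at most $Cs^{\kappa_0}$. If $N_i=0$, then $\mathbf n_i=0$. We conclude by using $\sum_i|\mathbf n_i|\geq1$.
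\end{proof}

In particular the total mass of $\sigma_\lambda$ is bounded. For finitely supported $f$ we set $\Gamma_\lambda f:=\Pi\hat f|_{F_\lambda}\in L^2(\sigma_\lambda;\C^n)$. For $\chi\in C^\infty(\T^d)$ we denote by $\rho^\chi_\lambda$ the kernel of $\Gamma_\lambda^*\chi\Gamma_\lambda$, namely
\begin{equation}\label{eq_rho}
\rho_\lambda^\chi(x,y):=\int_{F_\lambda}\chi(\xi)\,e^{2\pi i(x-y)\cdot\xi}\,\Pi_{\imath(x)\imath(y)}\,\d\sigma_\lambda(\xi).
\end{equation}

\begin{Definition}
A family of kernels $A_z$, with $z$ in a compact subset of $\C$, is \emph{admissible} if there exist $C,\kappa>0$ such that, for all $x,y,z,z'$ and all finite sets $Y,Y'$,
\begin{align}
|A_z(x,y)|&\leq C\<x-y\>^{-\kappa},\label{eq_A1}\\
|A_z(x,y)-A_{z'}(x,y)|&\leq C\<x-y\>^2|z-z'|,\label{eq_A2}\\
\|1_YA_z1_{Y'}\|&\leq C\sqrt{r(Y)r(Y')}\,\log r(Y\cup Y').\label{eq_A3}
\end{align}
\end{Definition}

\begin{Proposition}\label{prop_adm}
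One has $\rho_\lambda=\rho^1_\lambda$ for all $\lambda\in I'$. The families $(\rho_\lambda^\chi)_{\lambda\in I'}$ and $(G_0(z))_{z\in I+i[0,1]}$ are admissible.
\end{Proposition}

\begin{proof}
Write $x-y=|x-y|\nu$ with $|\nu|=1$, and let $s\in(0,1]$. We split the integral $\rho^1_\lambda(x,y)$ with a smooth function of $|\nabla P_\lambda\wedge\nu|^2/s^2$. The part supported where $|\nabla P_\lambda\wedge\nu|\leq2s$ is $O(s^{\kappa_0})$, by Lemma \ref{lem_flat}. The other part is supported where $|\nabla P_\lambda\wedge\nu|\geq s$, and it is continuous in $\lambda$. Hence $\rho^1_\lambda$ is continuous. It agrees with $\rho_\lambda$ almost everywhere by the coarea formula, and therefore everywhere.

On the support of the second part, $|\nabla P|$, $|\partial_\lambda P|$ and the length of the tangential component of $\nu$ are at least $cs$. One integration by parts along this component bounds the second part by $Cs^{-C}|x-y|^{-1}$. Taking for $s$ a small negative power of $\<x-y\>$ proves \eqref{eq_A1} for $\rho_\lambda$, while \eqref{eq_A2} follows from \eqref{eq_crude}. Both bounds pass to $\rho_\lambda^\chi$, which is the convolution of $\rho_\lambda$ with a rapidly decaying sequence. By \eqref{eq_crude} we also have $\|\Gamma_\lambda1_Y\|^2\leq Cr(Y)$. This gives \eqref{eq_A3} for $\rho^\chi_\lambda$, even without the logarithm.

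For $G_0$, the bound \eqref{eq_A2} is contained in \eqref{eq_crude}. Choose a smooth function $\varphi$, supported in $I'$ and equal to $1$ near $I$, and write
\[
G_0(z)=\int\frac{\varphi(\lambda)\rho_\lambda}{\lambda-z}\,\d\lambda+(1-\varphi)(H_0)G_0(z).
\]
The last term has a symbol which is smooth uniformly in $z$, so its kernel decays rapidly. For the first term we use an elementary fact. If a matrix valued function supported in $I'$ is bounded by $K$ and has Lipschitz constant $KL$, with $L\geq2$, then its Cauchy integral is bounded by $CK\log L$. Apply this to $\varphi\rho_\lambda(x,y)$ and to $\varphi1_Y\rho_\lambda1_{Y'}$. By \eqref{eq_A2}, $L$ is polynomially bounded in $\<x-y\>$ and in $r(Y\cup Y')$ respectively. We obtain \eqref{eq_A1}, with a smaller $\kappa$, and \eqref{eq_A3}.
\end{proof}

The last lemma of this section divides by $h_0-\lambda$, also at band crossings.

\begin{Lemma}\label{lem_div}
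Let $\lambda\in I$, let $f$ be supported in a set of diameter at most $L$, and assume that $\Gamma_\lambda f=0$. Then $|(h_0(\xi)-\lambda)^{-1}\hat f(\xi)|\leq C_L\|f\|$ for almost every $\xi$, with $C_L$ independent of $\lambda$ and $f$.
\end{Lemma}

\begin{proof}
We may assume that $f$ is supported in $\{|x|\leq L\}$, and work near a point $\xi_0$. Set $w_0:=w(\xi_0)$. Near $\xi_0$, the inequality \eqref{eq_mourre} holds with $w_0$ and $c/2$ in place of $w(\xi)$ and $c$. By the proof of \eqref{eq_deformed}, and by taking adjoints, there exists $s>0$ such that
\[
\big\|(h_0(\xi+tw_0)-\lambda)^{-1}\big\|\leq C/|\im t|
\]
for $\xi$ near $\xi_0$ and all non-real $t$ with $|t|<2s$. The poles in this disc are thus real and simple. The residue at a pole $t_0$ vanishes on the range of $h_0(\xi+t_0w_0)-\lambda$.

Since $P_\lambda$ has no multiple factor, the set $\{P_\lambda=0\}\setminus F_\lambda$ has dimension at most $d-2$. For almost every $\xi$, all poles therefore satisfy $\xi+t_0w_0\in F_\lambda$. At these points $\Pi\hat f=0$, which means that $\hat f$ belongs to the range of $h_0-\lambda$. Consequently
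\[
t\mapsto(t^2-s^2)(h_0(\xi+tw_0)-\lambda)^{-1}\hat f(\xi+tw_0)
\]
is holomorphic in the disc. On the circle $|t|=s$ it is bounded by $C_L\|f\|$, because $|t^2-s^2|=2s|\im t|$ there. The maximum principle gives the bound at $t=0$.
\end{proof}

\section{Proof of the main results}\label{sec_proof}

We work under the assumptions of Theorem \ref{thm_main} until its proof is complete. Let $N$ be the integer part of $d/\alpha$, and fix $\gamma\in(0,1/d)$ such that
\begin{equation}\label{eq_gamma}
\alpha+N(\alpha-d\gamma)>d .
\end{equation}
Two vertices $x,y$ are \emph{close} if $|x-y|\leq\max(\<x\>,\<y\>)^\gamma$. In this case $\<x\>$ and $\<y\>$ are comparable. Two elements $a,a'\in\DD$ are linked if a vertex of $\x_a$ is close to a vertex of $\x_{a'}$. The connected components of $\omega$ for this relation are called \emph{clusters}. Let $S$ be the set of all vertices of the tuples $\x_a$ with $a\in\omega$. The connected components of $S$ for the relation of closeness are called \emph{islands}. The vertex sets of the clusters are disjoint, and each of them is a union of islands.

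\begin{Lemma}\label{lem_cluster}
Almost surely all clusters are finite, and all but finitely many of them have at most $N$ elements.
\end{Lemma}

\begin{proof}
We bound the expected number of connected subsets of $\omega$ with $N+1$ elements. In such a set, choose a vertex $x$ of minimal norm. Order the elements so that the first one contains $x$ and each of the others is linked to an earlier one. For a vertex $y$ with $|y|\geq|x|$, the sum of the $p_a$ over all $a$ having a vertex close to $y$ is at most $C\<y\>^{d\gamma-\alpha}\leq C\<x\>^{d\gamma-\alpha}$. The expected number is therefore at most $C\sum_x\<x\>^{-\alpha-N(\alpha-d\gamma)}$, which is finite by \eqref{eq_gamma}. Every element of a cluster with more than $N$ elements belongs to one of these sets.
\end{proof}

It follows that $Q$ is bounded and that the islands have at most $M=M(\omega)$ vertices. The island of $x$ has diameter $O(\<x\>^\gamma)$.

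We next control the interaction between vertices which are not close. For a kernel $A$ and $j\geq0$, let $A^{(j)}$ be its restriction to the pairs $(x,y)$ which are not close and satisfy $2^j\leq\max(\<x\>,\<y\>)<2^{j+1}$.

\begin{Proposition}\label{prop_random}
For each admissible family there exists $\varepsilon>0$ such that, almost surely, $\sup_z\|1_SA_z^{(j)}1_S\|=O(2^{-j\varepsilon})$ as $j\to\infty$.
\end{Proposition}

\begin{proof}
Set $L:=2^j$ with $j\geq1$, and write $A:=A_z^{(j)}$ and $\varrho(x):=\<x\>^{-\alpha}$. Let $\beta$ be the largest of the four numbers
\[
\max_{x,y}|A(x,y)|^2,\quad\max_x\sum_y\varrho(y)|A(x,y)|^2,\quad\max_y\sum_x\varrho(x)|A(x,y)|^2,\quad\|\varrho^{\frac12}A\varrho^{\frac12}\|^2 .
\]

(i) We claim that $\beta\leq CL^{-4\varepsilon}$ for some $\varepsilon\in(0,1)$, uniformly in $z$. The first number is $O(L^{-2\gamma\kappa})$ by \eqref{eq_A1}. In the second one, the vertices with $\<y\>\leq L^{\gamma\kappa/d}$ thus contribute $O(L^{-\gamma\kappa})$. By \eqref{eq_A3}, a shell $\{2^l\leq\<y\><2^{l+1}\}$ contributes $O(2^{l(1-\alpha)}\log^2L)$. Since $\alpha>1$, the sum over the remaining shells is bounded by a negative power of $L$. The third number is treated in the same way.

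For the fourth number, first restore the close pairs. By \eqref{eq_A3}, the norm is then at most
\[
C\sum_{l\leq j}2^{(j+l)(1-\alpha)/2}\log L\leq CL^{(1-\alpha)/2}\log L .
\]
By Schur's test, the close pairs contribute $O(L^{d\gamma-\alpha})$ to this norm. The claim follows.

(ii) We use the matrix Chernoff inequality \cite[Thm.~1.1]{Tr2}. If $Y_a$ are independent positive semi-definite $m\times m$ matrices of norm at most $K$, then
\[
\P\Big(\Big\|\sum_aY_a\Big\|\geq t\Big)\leq m\,e^{-t/K}\qquad\hbox{for }t\geq e^2\Big\|\sum_a\E Y_a\Big\| .
\]
For a fixed set $\DD'\subset\DD$, let $\mathfrak n'(x)$ be the number of $a\in\omega\cap\DD'$ with $x\in\x_a$. Let $(Z_x)$ be a finite family of deterministic positive semi-definite matrices, and take $Y_a=1_{a\in\omega}\sum_{x\in\x_a}Z_x$ for $a\in\DD'$. Integrating the tail bound, and using monotone convergence if $\DD'$ is infinite, we get for $\ell\geq1+\log m$
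\begin{equation}\label{eq_chernoff}
\Big(\E\Big\|\sum_x\mathfrak n'(x)Z_x\Big\|^\ell\Big)^{1/\ell}\leq C\Big\|\sum_x\varrho(x)Z_x\Big\|+C\ell\max_x\|Z_x\| .
\end{equation}

(iii) Define $[Jf](a,x):=f(x)$ for $a\in\omega$ and $x\in\x_a$. Since $J^*J\geq1_S$, we have $\|1_SA1_S\|\leq\|JAJ^*\|$. The part of $JAJ^*$ which is diagonal in $a$ has norm at most $k\beta^{1/2}$. The rest equals four times the average of $J'AJ''^*$ over a partition $\DD=\DD'\cup\DD''$ chosen by fair coin tosses, where $J'$ and $J''$ are the corresponding parts of $J$.

Fix the partition. The functions $\mathfrak n'=J'^*J'$ and $\mathfrak n''=J''^*J''$ are independent. Condition on $\omega\cap\DD'$ and apply \eqref{eq_chernoff} to $\mathfrak n''$, with $Z_y=|g_y\>\<g_y|$ and $g_y=\mathfrak n'^{1/2}A\delta_y$. The conditional $L^\ell$-norm of $\|J'AJ''^*\|^2$ is then at most
\[
C\|\mathfrak n'^{\frac12}A\varrho^{\frac12}\|^2+C\ell\max_y\sum_x\mathfrak n'(x)|A(x,y)|^2 .
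\]
Now apply \eqref{eq_chernoff} to $\mathfrak n'$ twice. For the first term take $Z_x=|g_x\>\<g_x|$ with $g_x=\varrho^{1/2}A^*\delta_x$. For the second term take the diagonal matrix $Z_x$ with entries $|A(x,y)|^2$. All these matrices have size $O(L^d)$. With $\ell:=(2d+8)\log L$ and $L$ large, we arrive at
\[
\big(\E\|1_SA1_S\|^\ell\big)^{1/\ell}\leq C\ell\beta^{1/2}\leq e^{-1}L^{-\varepsilon}.
\]
By Markov's inequality, $\|1_SA1_S\|>L^{-\varepsilon}$ has probability at most $L^{-2d-8}$.

(iv) Take a net of values of $z$ with mesh $L^{-d-3}$ and with $O(L^{2d+6})$ points. By \eqref{eq_A2}, moving $z$ to the nearest point of the net changes $A$ by $O(L^{-1})$ in norm. A union bound and the Borel--Cantelli lemma finish the proof.
\end{proof}

We cover $\R\setminus\tau_0$ by the interiors of countably many intervals $I$ as in Section \ref{sec_free}. We also fix a countable family $\mathcal X\subset C^\infty(\T^d;[0,1])$ with the following property: whenever a compact set lies in an open set, some $\chi\in\mathcal X$ vanishes near the former and equals $1$ outside the latter. From now on $\omega$ is fixed such that Lemma \ref{lem_cluster} holds, and such that Proposition \ref{prop_random} holds for $G_0$ and for all $\rho^\chi$ with $\chi\in\mathcal X$, on each of these intervals. This event has probability $1$ and does not involve the matrices $q_a$.

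For each of these families we have, in $\ell^2(S)$,
\begin{equation}\label{eq_split}
1_SA_z1_S=A_z^{\rm near}+A_z^{\rm far},\qquad\|1_{\{|x|\geq r\}}A_z^{\rm far}\|\leq Cr^{-\varepsilon}\quad(r\geq1).
\end{equation}
Here $A_z^{\rm far}:=\sum_j1_SA_z^{(j)}1_S$ is compact and norm continuous in $z$. The operator $A_z^{\rm near}$ contains the close pairs and is block diagonal with respect to the islands. It is norm continuous too, since its blocks have size at most $M$ and its entries are equicontinuous by \eqref{eq_A1} and \eqref{eq_A2}.

In particular $B(z):=1_SG_0(z)1_S$ extends norm continuously from the upper half-plane to $\R\setminus\tau_0$. Hence $\Gamma_\lambda$ extends to a bounded operator on $\ell^2(S)$, and
\begin{equation}\label{eq_optical}
\im\<f,B(\lambda)f\>=\pi\|\Gamma_\lambda f\|^2,\qquad f\in\ell^2(S).
\end{equation}

We now study the kernel of $\Gamma_\lambda$. Let $\tau$ be the union of $\tau_0$ and of the points at which the rank of $1_Z\rho_\lambda1_Z$ is not locally constant for some finite $Z\subset V(X)$. By analyticity, $\tau$ is countable. In the next two statements we fix $\lambda_0\notin\tau_0$. We denote by $\Lambda$ a sufficiently small neighborhood of $\lambda_0$ if $\lambda_0\notin\tau$, and we set $\Lambda:=\{\lambda_0\}$ otherwise. For finite $Z$ we write
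\[
\mathcal N_\lambda(Z):=\{f\in\ell^2(Z)\mid\Gamma_\lambda f=0\},
\]
which is the kernel of the matrix $1_Z\rho_\lambda1_Z$.

We shall use twice the following remark. Any sequence of sets of vertices of bounded cardinality has a subsequence which \emph{splits}. By this we mean that its terms are unions of translates of fixed finite sets $Y_1,\dots,Y_s$, and that the distances between these translates tend to infinity. To see it, enumerate the vertices and extract a subsequence along which each $\imath(x_i)$ is constant and each difference $x_i-x_j$ is constant or tends to infinity.

\begin{Lemma}\label{lem_gap}
There exist $c_0,L_0>0$ such that for all $\lambda\in\Lambda$ and all sets $Z$ with at most $M$ vertices:
\begin{enumerate}
\item[(a)] the nonzero eigenvalues of $1_Z\rho_\lambda1_Z$ are at least $c_0$,
\item[(b)] $Z$ has a partition into sets $Z^i$ of diameter at most $L_0$ such that $\mathcal N_\lambda(Z)=\bigoplus_i\mathcal N_\lambda(Z^i)$.
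\end{enumerate}
\end{Lemma}

\begin{proof}
Otherwise the statement fails with $c_0=1/l$ and $L_0=l$ for some sets $Z_l$ and some $\lambda_l\to\lambda_0$, where $\lambda_l=\lambda_0$ if $\lambda_0\in\tau$. We may assume that $Z_l$ splits into translates $Z_l^i$ of sets $Y_i$. By \eqref{eq_A1}, the matrices $1_{Z_l}\rho_{\lambda_l}1_{Z_l}$ converge to $\bigoplus_i1_{Y_i}\rho_{\lambda_0}1_{Y_i}$. Their kernels contain $\bigoplus_i\mathcal N_{\lambda_l}(Z_l^i)$. For large $l$ this space has the same dimension as the kernel of the limit, by the definition of $\tau$. All the other eigenvalues therefore converge to positive numbers. So (a) and (b) hold for large $l$, which is a contradiction.
\end{proof}

\begin{Proposition}\label{prop_silent}
Let $\lambda\in\Lambda$, and let $f\in\ell^2(S)$ satisfy $\Gamma_\lambda f=0$. Then $f=(H_0-\lambda)u$ for some $u\in\H$ with $\|u\|\leq C\|f\|$, where $C$ is independent of $\lambda$ and $f$.
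\end{Proposition}

\begin{proof}
Let $\|f\|=1$. Write $f=f_0+f_1$, where $f_0$ is the orthogonal projection of $f$ on the direct sum of the spaces $\mathcal N_\lambda(Z)$ over all islands $Z$. Since $\Gamma_\lambda$ is bounded on $\ell^2(S)$, we have $\Gamma_\lambda f_0=\Gamma_\lambda f_1=0$.

(i) By Lemma \ref{lem_gap}(b), $f_0$ is a sum of vectors annihilated by $\Gamma_\lambda$, with disjoint supports of diameter at most $L_0$. Each of them is a translate of an element of $\mathcal N_\lambda(\{|x|\leq L_0\})$, and we can arrange that each translation is used at most $n$ times. If $(g_i)$ is an orthonormal basis of this space, then $\hat f_0=\sum_ic_i\hat g_i$ with scalar functions $c_i$ satisfying $\sum_i\|c_i\|^2_{L^2(\T^d)}\leq n$. By Lemma \ref{lem_div}, $(h_0-\lambda)^{-1}\hat f_0$ is bounded in $L^2(\T^d;\C^n)$.

(ii) We turn to $f_1$. The idea is to test the equation $\Gamma_\lambda f_1=0$ on a distant island, using only waves whose trajectories through this island stay away from the origin.

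Let $\nu$ be a unit vector. The compact set $\{P_{\lambda_0}=0,\ \nabla P_{\lambda_0}\wedge\nu=0\}$ has $\sigma_{\lambda_0}$-measure $0$, by Lemma \ref{lem_flat}. We can thus choose $\chi\in\mathcal X$ vanishing near this set and such that the diagonal entries of $\rho_{\lambda_0}-\rho^\chi_{\lambda_0}$ are smaller than $c_0/2M$. The kernel $\rho_\lambda-\rho^\chi_\lambda$ is positive semi-definite, periodic and continuous in $\lambda$. After shrinking $\Lambda$ we obtain
\begin{equation}\label{eq_approx}
|\rho_\lambda(x,y)-\rho_\lambda^\chi(x,y)|\leq c_0/2M\qquad\hbox{for all }x,y\hbox{ and all }\lambda\in\Lambda.
\end{equation}
Moreover, the phase in \eqref{eq_rho} is non-stationary when $x-y$ lies in a small open cone around $\nu$. In this cone $\rho^\chi_\lambda(x,y)$ decays faster than any power of $|x-y|$, uniformly in $\lambda\in\Lambda$.

By compactness of the sphere there exist $\chi_1,\dots,\chi_s\in\mathcal X$ satisfying \eqref{eq_approx}, and $\vartheta\in(0,1/4)$, with the following property. For each $\mu\neq0$, the ball of center $\mu$ and radius $2\vartheta|\mu|$ lies in the cone of one of the $\chi_i$. For an island $Z$ far from the origin, let $x_Z$ be a vertex of maximal norm in $Z$, and let $\chi_Z$ be the function associated with $\mu=\lfloor x_Z\rfloor$. Since $\diam Z\leq\vartheta|x_Z|$, we have for every $K$
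\begin{equation}\label{eq_rapid}
|\rho_\lambda^{\chi_Z}(x,y)|\leq C_K\<x\>^{-K}\qquad\hbox{if }x\in Z\hbox{ and }|y|\leq\vartheta|x_Z| .
\end{equation}

If $Z$ is far enough, the entries of $(\rho_\lambda^{\chi_Z})^{\rm near}-\rho_\lambda$ on $Z\times Z$ are bounded by $c_0/2M$. This follows from \eqref{eq_approx} for close pairs and from \eqref{eq_A1} for the other pairs. The vector $1_Zf_1$ is orthogonal to $\mathcal N_\lambda(Z)$, so that Lemma \ref{lem_gap}(a) gives
\[
\tfrac{c_0}2\|1_Zf_1\|\leq\big\|1_Z(\rho_\lambda^{\chi_Z})^{\rm near}f_1\big\|=\big\|1_Z(\rho_\lambda^{\chi_Z})^{\rm far}f_1\big\| .
\]
The equality holds because $1_Z\Gamma_\lambda^*\chi_Z\Gamma_\lambda f_1=0$.

Set $t(r):=\|1_{\{|x|\geq r\}}f_1\|$. For large $r$, we sum the squares of the last inequality over the islands with $|x_Z|\geq r$. These islands lie in $\{|x|\geq r/2\}$. On the right-hand side we split $f_1$ at $|y|=\vartheta r$. The outer part is estimated by \eqref{eq_split} for each of the functions $\chi_1,\dots,\chi_s$, and the inner part by \eqref{eq_rapid}. We get, for every $K$,
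\[
t(r)\leq Cr^{-\varepsilon}\,t(\vartheta r)+C_Kr^{-K}.
\]
Starting from $t\leq1$ and iterating, we conclude that $f_1$ decays faster than any power, uniformly in $\lambda$ and $f$.

(iii) Finally \eqref{eq_optical} and \eqref{eq_crude} give, for $0<\eta\leq1$,
\[
\|G_0(\lambda+i\eta)f_1\|^2=\frac1\eta\im\big\<f_1,\big(B(\lambda+i\eta)-B(\lambda)\big)f_1\big\>\leq C\sum_{x,y}\<x-y\>^2|f_1(x)||f_1(y)|\leq C .
\]
By the spectral theorem, $f_1=(H_0-\lambda)u_1$ with $\|u_1\|\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We regard $Q=1_SQ1_S$ as an operator in $\ell^2(S)$, and define
\[
\Sigma:=\tau_0\cup\{\lambda\in\R\setminus\tau_0\mid1+B(\lambda)Q\hbox{ is not invertible}\}.
\]
This set is closed, because $B$ is norm continuous.

(i) The resolvent equation gives $(1+B(z)Q)\,1_S(H-z)^{-1}1_S=B(z)$. Let $U$ be a bounded open interval whose closure does not meet $\Sigma$. Then $1_S(H-z)^{-1}1_S$ and $B(z)$ are bounded on $U+i(0,1]$. Thus $1_S$ is both $H$-smooth and $H_0$-smooth on $U$ \cite[Thm.~XIII.30]{RS}. When $H-H_0$ factors in this way through locally smooth operators, the Kato--Lavine theorem \cite[Thm.~XIII.31]{RS} asserts that the local wave operators exist and map $E^{H_0}(U)\H$ unitarily onto $E^H(U)\H$. Such intervals exhaust $\R\setminus\Sigma$, and $H_0$ is purely absolutely continuous there. This proves statements 1 and 2.

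(ii) Let $\lambda\notin\tau_0$, and let $\psi\neq0$ satisfy $(1+B(\lambda)Q)\psi=0$. For $f:=Q\psi$, the number $\<f,B(\lambda)f\>=-\<Q\psi,\psi\>$ is real, so that $\Gamma_\lambda f=0$ by \eqref{eq_optical}. Proposition \ref{prop_silent} provides $u\in\H$ with $(H_0-\lambda)u=-f$. As $\lambda$ is not an eigenvalue of $H_0$, we have $u=-\lim_{\eta\searrow0}G_0(\lambda+i\eta)f$. Hence $1_Su=-B(\lambda)f=\psi$. It follows that $u\neq0$ and $Hu=\lambda u$. Conversely, if $Hu=\lambda u$ with $u\neq0$, the same limit shows that $1_Su$ is a nonzero element of $\ker(1+B(\lambda)Q)$.

(iii) We claim that $1+B(\lambda)Q$ is a Fredholm operator of index $0$ if $\lambda\notin\tau_0\cup\EE$. By \eqref{eq_split} it differs by a compact operator from $1+G_0(\lambda)^{\rm near}Q$. The latter is a direct sum of finite matrices, one for each cluster. It suffices to show that all but finitely many of them have uniformly bounded inverses.

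Suppose that this fails. Then there is a sequence of distinct clusters for which the smallest singular value tends to $0$. Their vertex sets are disjoint and therefore leave every bounded set. After passing to a subsequence, the clusters have the same number of elements, which is at most $N$, their vertex sets split, the tuples $\x_a$ occupy fixed positions in the pieces $Y_i$, and the matrices $q_a$ converge in $\Q$. Vertices in the same piece are eventually close, and the entries of $G_0(\lambda)$ between different pieces tend to $0$ by \eqref{eq_A1}. Place the sets $Y_i$ on different copies of the crystal. Our matrices then converge to the analogue of $1+B(\lambda)Q$ for an operator of the form \eqref{eq_limit}, and this limit has a nontrivial kernel. The argument of (ii) applies to it, with Lemma \ref{lem_div} on each copy in place of Proposition \ref{prop_silent}. It shows that $\lambda\in\EE$, a contradiction.

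By the Fredholm alternative and (ii), we obtain $\Sigma\subset\tau_0\cup\EE\cup\sigma_p(H)$.

(iv) Suppose that $(u_l)$ is an infinite orthogonal sequence of eigenvectors of $H$, with eigenvalues $\lambda_l\to\lambda_0\notin\tau\cup\EE$. By (ii) we can normalize them so that $\psi_l:=1_Su_l$ has norm $1$. The uniform bound in Proposition \ref{prop_silent} shows that $(u_l)$ is bounded. Hence $u_l$ and $\psi_l$ tend weakly to $0$. On the other hand $(1+B(\lambda_0)Q)\psi_l\to0$, by norm continuity. This contradicts (iii) and proves statement 3.

If $\Q$ is finite, then $\Sigma$ is closed and countable, and it contains all eigenvalues of $H_0$ and $H$. Thus $E^{H_0}(\R\setminus\Sigma)\H=\H_{ac}(H_0)$ and $E^H(\R\setminus\Sigma)\H=\H_{pp}(H)^\perp$, and the last assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
We treat $t\to+\infty$, the other case being symmetric. The plan is to show that a fixed fraction of a wave packet is scattered in each dyadic shell.

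(i) By assumption there is a small ball in $\T^d$ on which $h_0$ has an analytic eigenvalue $b(\xi)\in U\setminus\tau_0$, with a smooth unit eigenvector $e(\xi)$ satisfying $\<\hat\phi,e\>\neq0$. We may assume that $v\leq|\nabla b|/2\pi\leq1.1\,v$ on this ball, for some $v>0$. Define $f$ by $\hat f:=\chi e$, where $\chi$ is smooth, is supported in the ball, takes values in $[0,1]$, and equals $1$ near the center $\xi_0$. Let $I$ be a small interval around $b(\xi_0)$.

Let $H_j$ be defined like $H$, but with the same probability $p_j$ for all $\mu$. Let $\varepsilon>0$ be small, and set $\eta:=p_j/\varepsilon$ and $z:=\lambda+i\eta$. We claim that for large $j$
\begin{equation}\label{eq_lower}
\E\big\|\big((H_j-z)^{-1}-G_0(z)\big)f\big\|^2\geq c\,p_j/\eta^2\qquad\hbox{for all }\lambda\in I,
\end{equation}
with $c>0$ independent of $\varepsilon$ and $j$.

(ii) First keep only the defects of $H_j$ indexed by a large cube $Y\subset\Z^d$. Let $\omega_Y$ be the set of their indices and $G_Y$ the corresponding resolvent at $z$. Set $Jg:=(\<\phi_\mu,g\>)_{\mu\in\omega_Y}$, and let $\Phi:\ell^2(\Z^d)\to\H$ send the basis vectors to the translates $f_\mu$ of $f$. With $G_0=G_0(z)$ we have $G_0-G_Y=G_0J^*A_3^{-1}JG_0$, and therefore
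\[
\eta^2\sum_\mu\|(G_Y-G_0)f_\mu\|^2=\big\|A_1^{1/2}A_3^{-1}A_2^{1/2}\big\|_{HS}^2,
\]
where
\[
A_1:=\eta JG_0^*G_0J^*,\qquad A_2:=\eta JG_0\Phi\Phi^*G_0^*J^*,\qquad A_3:=q^{-1}+JG_0J^*.
\]
These matrices are the restrictions to $\omega_Y$ of the convolution operators with symbols
\[
a_1=\eta|(h_0-z)^{-1}\hat\phi|^2,\qquad a_2=\frac{\eta|\<\hat\phi,\hat f\>|^2}{|b-z|^2},\qquad a_3=q^{-1}+\<\hat\phi,(h_0-z)^{-1}\hat\phi\>.
\]
One has $a_2\leq a_1\leq C/\eta$ and $|a_3|^2\leq C+Ca_1/\eta$. For small $\eta$, the choice of $f$ and Lemma \ref{lem_def} give $c\leq\int a_2\leq\int a_1\leq C$ and $|\int a_3|\leq C$. Hence $\int|a_i|^2\leq C/\eta$ for $i=1,2,3$.

Thus $A_i$ is the sum of the scalar $\int a_i$ and of an off-diagonal matrix $K_i$ with
\[
\E\|K_i\|_{HS}^2\leq Cp_j^2|Y|/\eta=C\varepsilon p_j|Y| .
\]
At most $C\|K_i\|^2_{HS}$ singular values of $K_i$ exceed $c/2$. So each of $A_1^{1/2}$, $A_2^{1/2}$ and $A_3^{-1}$ is bounded below by a positive constant on a subspace of codimension at most $C\|K_i\|^2_{HS}$. For their product the codimensions add up. We obtain
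\[
\eta^2\sum_\mu\E\|(G_Y-G_0)f_\mu\|^2\geq c'(1-C\varepsilon)p_j|Y| .
\]
Divide by $|Y|$ and let $Y$ increase to $\Z^d$. For fixed $z$, the kernels of all the resolvents decay exponentially, uniformly in the configuration, by the Combes--Thomas estimate. Hence the terms with $\mu\notin Y$ contribute $o(|Y|)$, and the terms with $\mu$ deep inside $Y$ converge to the left-hand side of \eqref{eq_lower}. This proves the claim.

(iii) Set $M_t:=\E\big[(e^{-itH_j}-e^{-itH_0})^*(e^{-itH_j}-e^{-itH_0})\big]$. By Plancherel's theorem and \eqref{eq_lower},
\[
2\eta\int_0^\infty e^{-2\eta t}\<f,M_tf\>\,\d t\geq c\,\varepsilon .
\]
The times $t>\eta^{-1}\log(1/\varepsilon)$ contribute $O(\varepsilon^2)$. Since $\alpha\leq1$, for small $\varepsilon$ there exists $t_j\leq p^{-1}\varepsilon\log(1/\varepsilon)\,2^j$ with $\<f,M_{t_j}f\>\geq c\varepsilon/2$. The operator $M_t$ commutes with translations, and $e^{-iTH_0}$ multiplies $\hat f$ by a scalar function of modulus $1$. The same lower bound therefore holds for $g_j:=e^{-iT_jH_0}f$, where $T_j:=1.4\cdot2^j/v$.

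By non-stationary phase, $g_j$ is supported in $\{1.3\cdot2^j\leq|x|\leq1.7\cdot2^j\}$ up to an error $o(1)$ in norm. Couple $H$ and $H_j$ so that they have the same defects for $2^j\leq\<\mu\><2^{j+1}$. These operators are uniformly bounded and of bounded range. By expanding the exponentials in power series, one sees that $\|(e^{-itH}-e^{-itH_j})g_j\|=o(1)$ uniformly for $0\leq t\leq c_12^j$, with $c_1>0$ independent of $\varepsilon$. We fix $\varepsilon$ so small that $t_j\leq c_12^j$. Then
\[
\liminf_{j\to\infty}\E\big\|e^{i(T_j+t_j)H}e^{-i(T_j+t_j)H_0}f-e^{iT_jH}e^{-iT_jH_0}f\big\|^2>0 .
\]
By dominated convergence, the wave operator exists with probability less than $1$. Its existence is not affected by changing finitely many defects, by the Kato--Rosenblum theorem and the chain rule. Kolmogorov's zero-one law shows that this probability is $0$.
\end{proof}

It remains to treat the examples of the introduction.

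\begin{proof}[Proof of Examples \ref{ex_remove} and \ref{ex_add}]
By \eqref{eq_edge} we can take $k=2$ and a set $\Q$ with two elements. Condition \eqref{eq_density} holds because $\sum_y(\<x\>+\<y\>)^{-d-\alpha}\leq C\<x\>^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex_pot}]
Take $k=1$ and $\Q=[-K,K]$, for each $K\in\N$. The operators \eqref{eq_limit} are direct sums of Schr\"odinger operators on $\Z^d$ with finitely supported potentials. These have no eigenvalue in $(0,4d)$, by the theorem of Isozaki and Morioka \cite{IM}. Hence $\Sigma\cap(0,4d)$ is countable. Since $H_0$ is purely absolutely continuous with spectrum $[0,4d]$, the assertions follow from Theorem \ref{thm_main}.
\end{proof}

\begin{proof}[Proof of Example \ref{ex_1d}]
The functions which are odd under the exchange of $+$ and $-$ form an invariant subspace. On it the horizontal rows decouple, and each defect cuts its row. A segment with $L$ vertices has the eigenvalues $3-2\cos(\pi l/L)$ for $0\leq l<L$. Consider the event that the row $\mu_2=h$ has a defect with $\mu_1\in[-2h,-h]$, a defect with $\mu_1\in[h,2h]$, and none with $|\mu_1|<h$. For large $h$ its probability is at least $ch^{2-2\alpha}$. These events are independent, and the sum of their probabilities diverges if $\alpha\leq3/2$. Almost surely there are thus arbitrarily long finite segments.
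\end{proof}

\end{document}
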